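\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}

\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Sph{\mathbb{S}}
\def\Hb{\mathbb{H}}
\def\Kb{\mathbb{K}}
\def\Ab{\mathbb{A}}
\def\A{\mathcal{A}}
\def\E{\mathcal{E}}
\def\G{\mathcal{G}}
\def\Sp{\mathcal{S}}
\def\Y{\mathcal{Y}}
\def\g{\mathfrak{g}}
\def\ft{\mathfrak{t}}
\def\fz{\mathfrak{z}}
\def\fc{\mathfrak{c}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
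\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\en}{en}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A Thom isomorphism for inertia spaces]
{A Thom isomorphism for the twisted equivariant K-theory of inertia spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the integral twisted equivariant K--theory of the inertia space $\Lambda X$ of an
action of a compact simply connected Lie group $G$, with no restriction on the isotropy.
For a real representation $V$ the map $\Lambda(X\times V)\to \Lambda X$ is usually not a vector
bundle. We prove that at every positive level it nevertheless has a natural Thom isomorphism,
which shifts the level by the Dynkin index of $V$. In particular, the reduced twisted K--theory of
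the inertia space of any representation sphere is a Verlinde group. The main step is a natural
grading of the twisted K--theory of $\Lambda X$, which for $X=\{*\}$ is the grading by conformal
weight.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact, simple and simply connected Lie group of rank $r$, with dual Coxeter number
$h^{\vee}$. The inertia space of a $G$--space $X$ is
\[
\Lambda X=\{(x,g)\in X\times G~|~gx=x\}.
\]
An integer $n\in \Z\cong H^{3}_{G}(G;\Z)$ pulls back to a twisting on $\Lambda X$, and we write
${}^{n}K^{*}_{G}(\Lambda X)$ for the twisted K--theory with compact supports. For $X=\{*\}$ and
$n\ge 1$, Freed, Hopkins and Teleman \cite{FHT1,FHT2,FHT3} proved that this group lies in degree
$r$ modulo $2$, where it is the Grothendieck group $\Ver_{n-h^{\vee}}(G)$ of positive energy
representations of the loop group at level $n-h^{\vee}$. (We set $\Ver_{k}(G)=0$ for $k<0$.)
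Building on \cite{AG}, Adem, Cantarero and G\'omez \cite{ACG} studied
${}^{n}K^{*}_{G}(\Lambda X)\otimes \Q$ for actions with connected isotropy of maximal rank. They
computed it in several cases, among them the sphere of the adjoint representation.

To go beyond such actions one wants the basic tool of equivariant K--theory, the Thom
isomorphism. At first sight there is no reason to expect one. If $V$ is a representation, the
fiber of $\Lambda(X\times V)\to \Lambda X$ over $(x,g)$ is the fixed space $V^{g}$, whose dimension
jumps with $g$. Our main result is that a Thom isomorphism exists all the same, over the integers,
if the level is allowed to change. Let $\langle\cdot,\cdot\rangle$ be the basic inner product on
the Lie algebra $\g$, and define the Dynkin index $d_{V}\in \Z_{\ge 0}$ of a real representation by
$-\frac{1}{8\pi^{2}}\tr_{V}(\xi^{2})=d_{V}\langle \xi,\xi\rangle$.

\begin{thma}
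\textsl{Let $V$ be a real representation of $G$ and $n\ge 1$. For every finite $G$-CW complex $X$
there is an isomorphism of abelian groups, natural in $X$,
\[
{}^{n+d_{V}}K^{p}_{G}(\Lambda X)\;\cong\;{}^{n}K^{p+\dim V}_{G}\bigl(\Lambda(X\times V)\bigr).
\]}
\end{thma}

The same holds for any equivariant spin vector bundle over $X$, with $d_{V}$ replaced by the
transgression of half the first Pontryagin class (Corollary \ref{bundles}). The theorem is false
for $n=0$, and in general the isomorphism cannot be $R(G)$-linear (Remark \ref{sharp}). Taking
$X=\{*\}$ extends the computation of Freed, Hopkins and Teleman to the one point compactification
$\Sph^{V}$ of every representation.

\begin{thmb}
\textsl{For every real representation $V$ of $G$ and every $n\ge 1$,
\[
{}^{n}K^{*}_{G}(\Lambda \Sph^{V})\cong \Ver_{n-h^{\vee}}(G)\oplus \Ver_{n+d_{V}-h^{\vee}}(G),
\]
where the two summands lie in degrees $r$ and $r+\dim V$ modulo $2$.}
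\end{thmb}

Thus these groups are torsion free, and they depend only on $d_{V}$ and the parity of $\dim V$,
however complicated the orbit structure of $V$ may be.

The proof uses loop rotation. Let ${}^{n}K^{*}_{G,\mathrm{rot}}(\Lambda X)$ be the rotation
equivariant version of the theory, a module over $R(\Sph^{1})=\Z[q^{\pm 1}]$. The spin
representation of the loop group of $V$ provides a Thom class, but this class is an infinite series
in $q$ and cannot be evaluated at $q=1$. We overcome this by means of the following theorem, which
we prove in a more general form as Theorem \ref{grading}.

\begin{thmc}
\textsl{For $n\ge 1$ and every finite $G$-CW complex $X$ there are natural decompositions
\[
{}^{n}K^{*}_{G,\mathrm{rot}}(\Lambda X)=\bigoplus_{h\in \R}K^{*}_{h}(X),\qquad
{}^{n}K^{*}_{G}(\Lambda X)\cong \bigoplus_{0\le h<1}K^{*}_{h}(X),
\]
and $q$ carries $K^{*}_{h}(X)$ isomorphically onto $K^{*}_{h+1}(X)$. In particular the first group
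is isomorphic to ${}^{n}K^{*}_{G}(\Lambda X)[q^{\pm 1}]$.}
\end{thmc}

Several ingredients come from earlier work. When all isotropy groups are finite, the inertia of a
vector bundle is a vector bundle and one has the twisted Thom isomorphism of \cite{DK} (see
\cite[\S 3]{FHT1}). The level shift is the one seen in the sigma orientation of equivariant
elliptic cohomology \cite{Ando,BET} and in the Witten index of Chern--Simons theories with matter
\cite{Smilga}. Spinors on the loop space were used as a Thom class over $\Z((q))$ by Kitchloo and
Morava \cite{KM}, following Witten, and Luecke \cite{Luecke} constructed a $q$-completed twisted
K--theory of inertia stacks. Those theories have complex coefficients or are completed, whereas
Theorem A concerns the ordinary integral groups. For $X=\{*\}$ the rotation equivariant group was
computed in \cite{FHT3}. Finally, we sort irreducible representations by an optimal direction in
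the Lie algebra. This idea is modeled on the work of Kempf \cite{Kempf} and Kirwan \cite{Kirwan},
and on its use for semiorthogonal decompositions in \cite{SVdB,BPT}.

\medskip

The plan of the paper is the following. In \S 2 we describe twisted K--theory of inertia spaces by
means of a $C^{*}$-algebra; in \S 3 we study two functions on its spectrum, the energy and the
height; in \S 4 we prove Theorem C; in \S 5 we prove Theorem A; \S 6 contains Theorem B and other
calculations; and \S 7 is an appendix with two lemmas on $C^{*}$-algebras.

\section{Twisted equivariant K-theory of inertia spaces}

In this section we fix notation and set up the model that we will use. Until \S 6 the group $G$ is
compact, connected and simply connected, but not necessarily simple. By a \emph{$G$-space} we mean a
locally compact invariant subspace of a finite dimensional real representation. Such a space has
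finitely many orbit types, and finite $G$-CW complexes are examples \cite{Mostow}.

\begin{definition}
A \emph{level} is an invariant symmetric bilinear form $\kappa$ on $\g$ such that
$\kappa(\xi,\xi)\in 2\Z$ whenever $\exp\xi=1$. It is \emph{positive on $X$} if it is positive
semidefinite, and positive definite on the Lie algebra $\g_{x}$ of every isotropy group.
\end{definition}

When $G$ is simple the levels are the forms $n\langle\cdot,\cdot\rangle$, and those with $n\ge 1$
are positive on every $X$.

Let $\Sph^{1}=\R/\Z$, let $LG$ be the group of smooth loops and put $\G=\Sph^{1}\ltimes LG$. Its Lie
algebra is $\R\partial\oplus L\g$ with $\partial=-d/ds$. We identify a connection $A\in \A=L\g$ with
$\partial+A$, so that the adjoint action of $\G$ is the action by rotations and gauge
transformations. Parallel transport $u_{A}\colon \R\to G$ is defined by $u_{A}'=Au_{A}$ and
$u_{A}(0)=1$.

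We recall the following facts from \cite[Chapters 4 and 9]{PS} and \cite[\S 2]{FHT2}. Each level
$\kappa$ determines a central extension $\G_{\kappa}$ of $\G$ by $U(1)$. If $\mathbf{c}$ is the
generator of period one of the central circle and $A\mapsto \widehat{A}$ is the standard linear
lift of $L\g$, then the elements
\begin{equation}\label{lift}
\partial_{A}=\partial+\widehat{A}+\tfrac{1}{2}\kappa(A,A)\,\mathbf{c},\qquad
\kappa(A,B):=\int_{0}^{1}\kappa(A(s),B(s))\,ds,
\end{equation}
satisfy $\Ad_{\gamma}\partial_{A}=\partial_{\gamma A}$ for all $\gamma\in\G$. A \emph{representation
of level $\kappa$} of a closed subgroup $Z\subset \G$ is a strongly continuous unitary
representation of its preimage in $\G_{\kappa}$ on which $U(1)$ acts by scalar multiplication. If
$\partial+A\in \Lie Z$, then $\partial_{A}$ acts as $2\pi i E_{A}$ for a self-adjoint operator
$E_{A}$. Levels and the operators $E_{A}$ are additive under tensor products. For $\kappa$ positive
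semidefinite, $\G$ has a nonzero positive energy representation $\mathcal{H}_{\kappa}$ of level
$\kappa$.

For a $G$-space $X$ let $\Y(X)$ be the $\G$-space of pairs $y=(A,x)$, where $A\in \A$ and
$x\colon \Sph^{1}\to X$ is a loop with $x(s)=u_{A}(s)x(0)$. The map $y\mapsto (x(0),u_{A}(1))$ makes
$\Y(X)$ a principal bundle over $\Lambda X$ for the based loop group. The stabilizer
$Z_{y}\subset \G$ is a compact Lie group. Indeed, evaluation at $0$ identifies $Z_{y}\cap LG$ with
the stabilizer of $(x(0),u_{A}(1))$ in $G$, and the one-parameter group generated by $\partial+A$ is
central in $Z_{y}$ and covers the rotations. In particular $\Y(X)/\G=\Lambda X/G$.

If $Z\subset Z_{y}$ is a closed subgroup containing this one-parameter group, we put
\[
\fz=\Lie Z\cap L\g,\qquad \Ab(Z)=\{B\in \A~|~\partial+B\in \Lie Z\}=A+\fz .
\]
We write $\fz_{y}$ when $Z=Z_{y}$. An element $\eta\in \fz_{y}$ has the form
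$\eta(s)=\Ad_{u_{A}(s)}\eta(0)$, and
\[
u_{A+\eta}(s)=u_{A}(s)\exp(s\eta(0)).
\]
Therefore $(B,x)\in \Y(X)$ for every $B\in \Ab(Z_{y})$.

Let $\kappa$ be positive semidefinite. Call a separable representation $\Hb$ of $\G$ of level
$-\kappa$ \emph{ample} if it contains every irreducible representation of level $-\kappa$ of every
$Z_{y}$. The groups $Z_{y}$ act freely on the principal bundle $\Sph^{1}\times G$, so
$\Hb_{0}=\overline{\mathcal{H}}_{\kappa}\otimes L^{2}(\Sph^{1}\times G)$ is ample. We always take
$\Hb=\Hb_{0}\otimes L^{2}(\Sph^{1})$, and we denote the compact operators by $\Kb(\Hb)$.

\begin{definition}
Let $C^{\flat}_{\kappa}(X)$ be the $C^{*}$-algebra of norm continuous $LG$-equivariant maps
$f\colon \Y(X)\to \Kb(\Hb)$ such that $\|f\|$ vanishes at infinity on $\Lambda X$. Let
$C_{\kappa}(X)$ be the subalgebra of $\G$-equivariant maps. We set
\[
{}^{\kappa}K^{p}_{G}(\Lambda X)=K_{p}(C^{\flat}_{\kappa}(X)),\qquad
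{}^{\kappa}K^{p}_{G,\mathrm{rot}}(\Lambda X)=K_{p}(C_{\kappa}(X)).
\]
\end{definition}

Both groups are contravariant for proper $G$-maps. Another ample representation gives Morita
equivalent algebras, since each is a full corner in the algebra of the direct sum. By the
Green--Julg theorem the first group is the usual twisted equivariant K--theory with compact
supports \cite{AS,TXL}, for the twisting in $H^{3}_{G}(G;\Z)$ that corresponds to $\kappa$
\cite{FHT1}. The sign convention in this correspondence is immaterial, as complex conjugation
identifies the groups for opposite twistings.

Because of the factor $L^{2}(\Sph^{1})$, the algebra $C_{\kappa}(X)$ is the crossed product by the
rotation circle of the algebra $C^{\flat}_{\kappa}(X)$ built from $\Hb_{0}$. The dual automorphism
$q$ is conjugation by a generating character of $\Sph^{1}$, acting on $L^{2}(\Sph^{1})$ by
multiplication. Takai duality and the Pimsner--Voiculescu sequence \cite[\S 10]{Blackadar} give a
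natural long exact sequence
\begin{equation}\label{PV}
\cdots\to {}^{\kappa}K^{p}_{G,\mathrm{rot}}(\Lambda X)\xrightarrow{1-q}
{}^{\kappa}K^{p}_{G,\mathrm{rot}}(\Lambda X)\to {}^{\kappa}K^{p}_{G}(\Lambda X)\to\cdots .
\end{equation}

\begin{lemma}\label{spectrum}
The algebra $C_{\kappa}(X)$ is separable and liminal. Its spectrum is the set of $\G$-orbits of
pairs $(y,\chi)$, where $y=(A,x)\in \Y(X)$ and $\chi$ is an irreducible representation of $Z_{y}$ of
level $-\kappa$; the representation $\pi_{y,\chi}$ is the action of $f(y)$ on
$\Hom_{Z_{y}}(\chi,\Hb)$. For every neighborhood $U$ of $A$ in $\Ab(Z_{y})$, the point $(y,\chi)$ has
a neighborhood whose points are represented by pairs $(y',\chi')$, $y'=(A',x')$, with
\[
A'\in U,\qquad Z_{y'}\subset Z_{y},\qquad \chi'\subset \chi|_{Z_{y'}} .
\]
\end{lemma}
\begin{proof}[\bf Proof: ]
Let $H=G_{x(0)}$ and $g=u_{A}(1)\in H$. Choose a slice $S_{0}$ through $x(0)$ in $X$. A slice through
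$g$ for the conjugation action of $H$ on itself consists of the elements $g\exp(\eta(0))$, with
$\eta$ in a small ball in $\fz_{y}$. Hence, after shrinking $U$ to an invariant ball,
\[
S=\{(A',x')\in \Y(X)~|~A'\in U,\ x'(0)\in S_{0}\}
\]
is a slice through $y$ for the action of $LG$. If $y'=(A',x')\in S$, then $Z_{y'}\cap LG\subset Z_{y}$
and $\partial+A'\in \Lie Z_{y}$, so $Z_{y'}\subset Z_{y}$.

Let $\beta$ be a $(Z_{y}\cap LG)$-invariant continuous function on $S$ with compact support and
$\beta(y)=1$. For $a\in \Kb(\Hb)^{Z_{y}}$ the map $\beta a$ extends $LG$-equivariantly, and by zero
outside $LG\cdot S$, to an element $f_{a}\in C^{\flat}_{\kappa}(X)$. It is $\G$-equivariant, because
$a$ commutes with $Z_{y'}$ and $\G=LG\cdot Z_{y'}$ for $y'\in S$. Thus $C_{\kappa}(X)$ is a
$C_{0}(\Lambda X/G)$-algebra with fibers
\[
\Kb(\Hb)^{Z_{y}}=\bigoplus_{\chi}\Kb(\Hom_{Z_{y}}(\chi,\Hb)),
\]
which gives the first two statements. For the last one, let $a$ be the projection onto a copy of
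$\chi$ in $\Hb$ and take the open set of irreducible representations that do not vanish on $f_{a}$.
\end{proof}

We will use freely the correspondence between ideals, quotients and subquotients of a
$C^{*}$-algebra and open, closed and locally closed subsets of its spectrum
\cite[\S 3]{Dixmier}.

\section{Energy, height and highest weights}

In this section $\kappa$ is positive on $X$, and all representations have level $-\kappa$. For the
proof of Theorem A we must allow the energy to be corrected by a function of the connection.

\begin{definition}
A \emph{potential} for $(X,\kappa)$ is a continuous $\G$-invariant function $\phi\colon\A\to \R$ with
the following property. There is a level $\kappa_{0}$, positive on $X$, such that for every
$y=(A,x)\in\Y(X)$ the function
$\eta\mapsto \frac{1}{2}(\kappa-\kappa_{0})(\eta,\eta)-\phi(A+\eta)$ is convex on $\fz_{y}$.
\end{definition}

For instance $\phi=0$ is a potential, with $\kappa_{0}=\kappa$. A potential for $X$ is also one for
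any $G$-space that maps to $X$. Fix $\phi$ and $\kappa_{0}$.

Let $Z\subset Z_{y}$ be as in \S 2 and let $\chi$ be an irreducible representation of $Z$. Define a
$Z$-invariant function on $\Ab(Z)$ by
\[
e_{\chi}(B)=(\text{largest eigenvalue of }E_{B}\text{ on }\chi)+\phi(B).
\]
The operator $E_{A}$ is a scalar on $\chi$, and by (\ref{lift}) we have, for $\eta\in\fz$,
\begin{equation}\label{expand}
E_{A+\eta}+\phi(A+\eta)=E_{A}+\dot{\chi}(\eta)-\psi(\eta),\qquad
\psi(\eta):=\tfrac{1}{2}\kappa(\eta,\eta)-\phi(A+\eta).
\end{equation}
Here $2\pi i\dot{\chi}(\eta)$ is the action of $\widehat{\eta}-\kappa(A,\eta)\mathbf{c}$. This lift of
$\fz$ is linear and $Z$-equivariant, so it is a homomorphism of Lie algebras. The function $\psi$ is
$Z$-invariant and $\psi(\eta)-\frac{1}{2}\kappa_{0}(\eta,\eta)$ is convex. In particular $e_{\chi}$
attains a maximum.

\begin{definition}
A \emph{peak} of $\chi$ is a point of $\Ab(Z)$ at which $e_{\chi}$ is maximal. The \emph{energy} and
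the \emph{height} of a point $(y,\chi)$ of the spectrum of $C_{\kappa}(X)$, where $y=(A,x)$, are
\[
\en(y,\chi)=e_{\chi}(A),\qquad \hgt(y,\chi)=\max e_{\chi}.
\]
\end{definition}

Clearly $\en\le \hgt$. It is also immediate that
\begin{equation}\label{monotone}
Z'\subset Z\ \text{ and }\ \chi'\subset \chi|_{Z'}\quad\Longrightarrow\quad
\Ab(Z')\subset \Ab(Z)\ \text{ and }\ e_{\chi'}\le e_{\chi}\text{ on }\Ab(Z').
\end{equation}

\begin{lemma}\label{semicont}
The energy is continuous, and the set $\{\hgt\le h\}$ is open for every $h\in\R$.
\end{lemma}
\begin{proof}[\bf Proof: ]
Let $(y',\chi')$ lie in a neighborhood of $(y,\chi)$ as in Lemma \ref{spectrum}. Its energy is an
eigenvalue of $E_{A'}+\phi(A')$ on $\chi$, and this operator tends to the scalar $\en(y,\chi)$ as
$A'\to A$. By (\ref{monotone}), $\hgt(y',\chi')\le \hgt(y,\chi)$.
\end{proof}

\begin{lemma}\label{discrete}
The set of heights is a finite union of cosets of $\Z$ in $\R$.
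\end{lemma}
\begin{proof}[\bf Proof: ]
Tensoring $\chi$ with the characters of the rotation circle adds arbitrary integers to $e_{\chi}$,
so the set is a union of cosets. Let $\ft\subset \fz_{y}$ be a maximal abelian subalgebra and let
$T_{y}\subset Z_{y}$ be the maximal torus with $\Ab(T_{y})=A+\ft$. Every element of $\fz_{y}$ is
conjugate into $\ft$. Hence $\hgt(y,\chi)=\max e_{\omega}$ for some character $\omega$ of $T_{y}$ of
level $-\kappa$.

First we show that the affine spaces $A+\ft$, and so the tori $T_{y}$, form finitely many
$LG$-orbits. We may assume that $H=G_{x(0)}$ belongs to a finite list. Put $g=u_{A}(1)$ and
$T'=\exp\ft(0)$, a maximal torus of the centralizer $Z_{H}(g)$. Connections with the same holonomy
differ by a based loop, so the $LG$-orbit of $A+\ft$ depends only on the conjugacy class of the coset
$gT'$. Now every element of $gH^{0}$ is conjugate under $H^{0}$ to an element $gt$ of $gT'$
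\cite[Chapter II]{dS}. Moreover $T'$ is a maximal torus of $Z_{H}(gt)$, because a torus that contains
$T'$ and commutes with $gt$ also commutes with $g$. So the conjugacy class of $gT'$ depends only on
the component of $H$ containing $g$, which proves the claim.

Fix one such torus. For $\lambda\in \ft$ with $\exp\lambda(0)=1$, the loop
$s\mapsto u_{A}(s)\exp(s\lambda(0))u_{A}(s)^{-1}$ translates $A+\ft$ by $\lambda$, and so normalizes
$T_{y}$. These $\lambda$ form a lattice. Hence it is enough to consider the characters $\omega$ with
a peak $A+\eta$ in a fixed compact set. By (\ref{expand}) the linear form $\dot{\omega}$ is a
subgradient at $\eta$ of the convex function $\psi|_{\ft}$, so $\dot{\omega}$ is bounded. This leaves
finitely many $\omega$ up to characters of the rotation circle.
\end{proof}

The next proposition says that an irreducible representation can be recovered from its top
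eigenspace at a peak. For $B\in \Ab(Z)$ let $Z(B)$ be the stabilizer of $B$ in $Z$, and let
$\chi^{B}\subset \chi$ be the eigenspace for the largest eigenvalue of $E_{B}$. It is a
representation of $Z(B)$.

\begin{proposition}\label{peaks}
Let $Z=Z_{y}$.
\begin{enumerate}[(a)]
\item The peaks of an irreducible representation $\chi$ of $Z$ form a single $Z$-orbit. If $B$ is
one of them, then $\chi^{B}$ is irreducible and has $B$ as a peak.
\item Let $B\in \Ab(Z)$ and let $\rho$ be an irreducible representation of $Z(B)$ that has $B$ as a
peak. Then $\rho\cong \chi^{B}$ for a unique irreducible representation $\chi$ of $Z$ having $B$ as
a peak.
\end{enumerate}
\end{proposition}
\begin{proof}[\bf Proof: ]
Choose a maximal abelian subalgebra $\ft\subset \fz$ and a closed Weyl chamber $\fc\subset \ft$, and
let $M\subset Z$ be the subgroup that preserves $\fc$. Let $\chi^{+}$ be the subspace of $\chi$
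annihilated by the positive root vectors. We use the Cartan--Weyl theorem for disconnected compact
groups \cite[Chapter IV, \S 2]{KV}: the assignment $\chi\mapsto \chi^{+}$ is a bijection from the
irreducible representations of $Z$ to those irreducible representations of $M$ whose weights are
dominant. Weights are regarded as linear forms on $\ft$ by means of $\dot{\chi}$. If $B=A+\eta$ with
$\eta\in \fc$, then the roots of $Z(B)$ are those that vanish on $\eta$, and the role of $M$ for
$Z(B)$ is played by $M(B)=M\cap Z(B)$.

For a linear form $\mu$ on $\ft$, the function $\mu-\psi$ is strictly concave and tends to $-\infty$,
so it has a unique maximum point $\eta(\mu)$. Comparing $\eta(\mu)$ with its reflection in a root
$\alpha$ and using the invariance of $\psi$, we obtain
\begin{equation}\label{sign}
\alpha(\eta(\mu))\ne 0\quad\Longrightarrow\quad \alpha(\eta(\mu))\,\mu(\alpha^{\vee})>0 .
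\end{equation}
In particular $\eta(\mu)\in \fc$ when $\mu$ is dominant.

(a) For $\eta\in \fc$ we have $e_{\chi}(A+\eta)=E_{A}+\max_{\mu}(\mu(\eta)-\psi(\eta))$, where $\mu$
runs through the weights of $\chi^{+}$. These weights form one $M$-orbit. Hence the peaks in $A+\fc$
are exactly the points $A+\eta(\mu)$, and they form one $M$-orbit. Since $A+\fc$ meets every
$Z$-orbit in $\Ab(Z)$, all peaks are conjugate.

Let $B=A+\eta$ be a peak with $\eta\in\fc$, and let $\chi^{+}_{\eta}\subset\chi^{+}$ be the sum of the
weight spaces with $\eta(\mu)=\eta$. The subspaces of this form are permuted transitively by $M$ and
$\chi^{+}$ is their direct sum. Therefore
\begin{equation}\label{induced}
\chi^{+}\cong \Ind_{M(B)}^{M}\chi^{+}_{\eta},
\end{equation}
and $\chi^{+}_{\eta}$ is irreducible. Root vectors with $\alpha(\eta)>0$ annihilate $\chi^{B}$, so
$(\chi^{B})^{+}=\chi^{B}\cap \chi^{+}=\chi^{+}_{\eta}$. Thus $\chi^{B}$ is irreducible. Finally
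$e_{\chi^{B}}\le e_{\chi}$ with equality at $B$, so $B$ is a peak of $\chi^{B}$.

(b) Write $B=A+\eta$ and choose $\fc$ to contain $\eta$. For each weight $\mu$ of $\rho$ the function
$E_{A}+\mu-\psi$ is bounded above by $e_{\rho}$ on $\ft$. They agree at $\eta$, since $E_{B}$ is a
scalar on $\rho$. Hence $\eta(\mu)=\eta$. By (\ref{sign}) the weights of $\rho^{+}$, which are
dominant for $Z(B)$, are dominant for $Z$. The translates of $\rho^{+}$ by distinct cosets of $M(B)$
in $M$ have no weight in common, because their weights have different maximum points. So
$\Ind_{M(B)}^{M}\rho^{+}$ is irreducible with dominant weights, and equals $\chi^{+}$ for some $\chi$.
By the proof of (a), $B$ is a peak of $\chi$ and $(\chi^{B})^{+}\cong\rho^{+}$, so $\chi^{B}\cong\rho$.
Uniqueness follows from (\ref{induced}).
\end{proof}

\section{The grading by height}

We keep the hypotheses of \S 3. For $N\in \R$ let $I_{N}$ and $J_{N}$ be the ideals of
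$C_{\kappa}(X)$ whose spectra are the open sets
\[
\{\hgt\le N\}\qquad\text{and}\qquad \{\en>N\}
\]
respectively. These sets are disjoint. We will show that the part of the spectrum that they miss
has no K--theory. The reason is that a representation can be carried away from its peak along a
ray of connections, and on this ray its energy decreases to $-\infty$.

\begin{proposition}\label{acyclic}
Let $h>N$ and let $D$ be the quotient of $I_{h}$ with spectrum $\{\hgt=h,\ \en\le N\}$. Then
$K_{*}(D)=0$.
\end{proposition}
\begin{proof}[\bf Proof: ]
The set in question is closed in the spectrum of $I_{h}$ by Lemma \ref{semicont}. We proceed in
three steps.

\medskip

\noindent{\bf Step 1:} \emph{The space of rays.} Consider the $G$-space
\[
X'=\{(x,\zeta)\in X\times \g~|~\zeta\in \g_{x},\ \kappa_{0}(\zeta,\zeta)=1\}.
\]
It is closed in $X\times \g$, and it is proper over $X$ because $X$ has finitely many orbit types.
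A point of $\Y(X')$ is a triple $w=(B,x,\zeta)$ with $(B,x)\in \Y(X)$ and $\zeta$ a unit vector in
$\fz_{(B,x)}$. For $s\ge 0$ define a $\G$-map
\[
p_{s}\colon \Y(X')\to \Y(X),\qquad p_{s}(B,x,\zeta)=(B+s\zeta,x).
\]
If $s>0$ and $y=p_{s}(w)$, then $B\in\Ab(Z_{y})$ and $Z_{w}=Z_{y}(B)$. The assignment
$(s,w)\mapsto (y,B)$ is a bijection from $(0,\infty)\times \Y(X')$ to the set of pairs with
$y=(A,x)\in\Y(X)$ and $B\in \Ab(Z_{y})\setminus\{A\}$.

Pullback along $p_{s}$ is a homomorphism $C_{\kappa}(X)\to C_{\kappa}(X')$, and $p_{s}^{*}f$ depends
continuously on $s$. By (\ref{monotone}) it maps $I_{h}$ into the corresponding ideal $I_{h}'$ for
$X'$. Let $D'$ be the quotient of $I_{h}'$ with spectrum $\Sigma=\{\en=\hgt=h\}$. Thus a point of
$\Sigma$ is a pair $\sigma=(w,\rho)$ such that $B$ is a peak of $\rho$ and $e_{\rho}(B)=h$. We obtain
a continuous family of homomorphisms $\Phi_{s}\colon I_{h}\to D'$.

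\medskip

\noindent{\bf Step 2:} \emph{The effect on irreducible representations.} Let $s>0$,
$\sigma=(w,\rho)\in \Sigma$ and $y=p_{s}(w)$. The representation $\pi_{\sigma}\circ \Phi_{s}$ is the
sum of the $\pi_{y,\chi}$, each with multiplicity $\dim\Hom_{Z_{w}}(\rho,\chi)$. Suppose that $\chi$
contains $\rho$ and that $\pi_{y,\chi}$ is nonzero on $I_{h}$. Then
\[
h=e_{\rho}(B)\le e_{\chi}(B)\le \hgt(y,\chi)\le h .
\]
So $B$ is a peak of $\chi$ and every copy of $\rho$ lies in $\chi^{B}$. By Proposition \ref{peaks}
there is exactly one such $\chi$, and it contains $\rho$ once. Therefore $\pi_{\sigma}\circ\Phi_{s}$
is the sum of one irreducible representation $\pi_{y,\chi}$ and a zero representation.

Write $\tau_{s}(\sigma)=(y,\chi)$. By Step 1 and Proposition \ref{peaks}, the map
$(s,\sigma)\mapsto \tau_{s}(\sigma)$ is a bijection from $(0,\infty)\times \Sigma$ to
$\{\hgt=h,\ \en<h\}$. Each $\tau_{s}$ is continuous, since the preimage of the spectrum of an ideal
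is the spectrum of the ideal generated by its image under $\Phi_{s}$.

We have $\en(\tau_{s}(\sigma))=e_{\rho}(B+s\zeta)$. As $E_{B+s\zeta}$ is a scalar on $\rho$, formula
(\ref{expand}) shows that $e_{\rho}(B+s\zeta)+s^{2}/2$ is a concave function of $s\in\R$. Since
$e_{\rho}(B+s\zeta)$ has its maximum $h$ at $s=0$, it is strictly decreasing for $s\ge 0$, and
\begin{equation}\label{decay}
\en(\tau_{s}(\sigma))\le h-s^{2}/2 .
\end{equation}
Hence there is a unique $t(\sigma)>0$ at which this energy equals $N$. The function $t$ is
continuous on $\Sigma$, because $\{t>s\}=\{\en\circ\tau_{s}>N\}$ and
$\{t<s\}=\{\en\circ\tau_{s}<N\}$ are open.

\medskip

\noindent{\bf Step 3:} \emph{Contraction.} For $f\in I_{h}$ and $\epsilon>0$ the set of $\pi$ with
$\|\pi(f)\|\ge \epsilon$ is quasi-compact \cite[3.3.7]{Dixmier}, so the energy is bounded on it. By
(\ref{decay}), $\|\Phi_{s}(f)\|\to 0$ as $s\to\infty$. The $\Phi_{s}$ therefore define a homomorphism
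$I_{h}\to C_{0}([0,\infty),D')$.

Let $D''$ be the quotient of $C_{0}([0,\infty),D')$ with spectrum
$\{(s,\sigma)~|~s\ge t(\sigma)\}$. By Step 2, $\tau$ is a bijection from this set to the spectrum of
$D$. So we get an injective homomorphism $D\to D''$ that satisfies the hypotheses of Lemma
\ref{rich}, and $K_{*}(D)\cong K_{*}(D'')$. Finally, the translations $f(s)\mapsto f(s+a)$ for
$a\in [0,\infty]$ descend to $D''$. They form a homotopy from the identity to zero, so
$K_{*}(D'')=0$.
\end{proof}

We can now prove the main theorem of this section. Theorem C is the case $\phi=0$.

\begin{theorem}\label{grading}
Let $\kappa$ be positive on $X$ and let $\phi$ be a potential. There is a decomposition
\[
{}^{\kappa}K^{*}_{G,\mathrm{rot}}(\Lambda X)=\bigoplus_{h\in \R}K^{*}_{h}(X;\kappa,\phi),
\]
natural for proper $G$-maps, with the following properties.
\begin{enumerate}[(a)]
\item For every $N$ the map to $K_{*}(C_{\kappa}(X)/J_{N})$ is onto, with kernel
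$\bigoplus_{h>N}K^{*}_{h}$.
\item We have $qK^{*}_{h}=K^{*}_{h+1}$, and
$\bigoplus_{0\le h<1}K^{*}_{h}\to {}^{\kappa}K^{*}_{G}(\Lambda X)$ is an isomorphism.
\end{enumerate}
\end{theorem}
\begin{proof}[\bf Proof: ]
The quotient $C_{\kappa}(X)/(I_{N}\oplus J_{N})$ has spectrum $\{\en\le N<\hgt\}$. By Lemma
\ref{discrete} the heights larger than $N$ form an increasing sequence. The images of the
corresponding ideals $I_{h}$ have dense union in this quotient, and their successive quotients are
the algebras of Proposition \ref{acyclic}. By exactness and continuity of K--theory the quotient has
zero K--theory. Consequently $F_{N}=K_{*}(I_{N})$ and $F^{N}=K_{*}(J_{N})$ are subgroups of
$K=K_{*}(C_{\kappa}(X))$, and
\[
K=F_{N}\oplus F^{N}\qquad\text{for all }N\in \R .
\]

The subgroups $F_{N}$ increase with $N$ and the subgroups $F^{N}$ decrease. By continuity each
family has union $K$. If $(N,N']$ contains no height, then $F_{N}=F_{N'}$, and so the nested
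complements $F^{N}$ and $F^{N'}$ are equal. Define $K_{h}=F_{h}\cap F^{h-\epsilon}$ for small
$\epsilon>0$. This is zero unless $h$ is a height, and induction on the number of heights in
$(N,N']$ gives
\[
F_{N'}\cap F^{N}=\bigoplus_{N<h\le N'}K_{h}.
\]
Letting $N'\to\infty$ proves (a), and letting $N\to-\infty$ as well gives the decomposition.

Let $X'\to X$ be a proper $G$-map, sending $y'$ to $y$. If $\chi'\subset\chi|_{Z_{y'}}$, then
$(y',\chi')$ has the same energy as $(y,\chi)$, and no larger height by (\ref{monotone}). So pullback
preserves the ideals $I_{N}$ and $J_{N}$, and hence the decomposition. The automorphism $q$ tensors
$\chi$ with a generating character of the rotation circle. Choosing this character suitably, $q$
raises both energy and height by one, so $qK_{h}=K_{h+1}$. Then $1-q$ is injective, and (b) follows
from (\ref{PV}).
\end{proof}

\section{The Thom isomorphism}

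Let $V$ be an even dimensional orthogonal representation of $G$, and let $\kappa_{V}$ be the level
with $\kappa_{V}(\xi,\xi)=-\frac{1}{8\pi^{2}}\tr_{V}(\xi^{2})$. We start by recalling the spin
representation $\Sp$ of \cite[Chapter 12]{PS}. It is a $\Z/2$-graded irreducible module over the
Clifford algebra of $L^{2}(\Sph^{1},V)$, and we normalize Clifford multiplication so that
$\mathrm{cl}(v)$ is self-adjoint with square $\|v\|^{2}$. It carries a compatible positive energy
representation of $\G$ of level $\kappa_{V}$, by even operators.

Let $A$ have holonomy $g$. The kernel of $\frac{1}{2\pi i}(\partial+A)$ on $L^{2}(\Sph^{1},V_{\C})$
consists of the parallel loops and is identified with $V^{g}_{\C}$. Let $L_{A}$ be the sum of its
positive eigenspaces. As a graded representation of the stabilizer of $A$,
\begin{equation}\label{Fock}
\Sp\cong \Sp_{A}^{0}\otimes \textstyle\bigwedge L_{A},
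\end{equation}
where $\Sp^{0}_{A}$ is the lowest eigenspace of $E_{A}$. The space $V^{g}$ has even dimension, and
$\Sp_{A}^{0}$ is an irreducible graded module over its Clifford algebra. Indeed, $A$ is gauge
equivalent to a constant connection $\xi$ in a closed Weyl alcove $\Delta$, and for these
(\ref{Fock}) is the usual description of $\Sp$ by Fourier modes.

\begin{lemma}\label{vacuum}
Let $\phi_{V}(A)$ be the lowest eigenvalue of $E_{A}$ on $\Sp$. If $\kappa$ is positive on $X$, then
$\phi_{V}$ is a potential for $(X,\kappa+\kappa_{V})$. Moreover, if $\beta$ is a continuous function
on $\R$ that vanishes near $+\infty$, then $A\mapsto\beta(E_{A})$ is a norm continuous equivariant
map $\A\to \Kb(\Sp)$.
\end{lemma}
\begin{proof}[\bf Proof: ]
For $\xi\in \Delta$ the operator $E_{\xi}$ acts by $m+\lambda(\xi)+\frac{1}{2}\kappa_{V}(\xi,\xi)$ on
the weight space of weight $(m,\lambda)$ for the product of the rotations and the maximal torus.
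These spaces are finite dimensional, $m\ge 0$ and $|\lambda|=O(1+\sqrt{m})$. So $\phi_{V}(\xi)$ and
$\beta(E_{\xi})$ are continuous on $\Delta$. Both are equivariant, and the map $G\times \Delta\to G$,
$(k,\xi)\mapsto k\exp(\xi)k^{-1}$, is a quotient map. Hence they define a continuous function on $G$
and a continuous section of the bundle over $G$ with fiber $\Kb(\Sp)$. This is the continuity
claimed.

By (\ref{lift}), for $\eta\in\fz_{y}$ the number $\phi_{V}(A+\eta)-\frac{1}{2}\kappa_{V}(\eta,\eta)$
is the infimum, over the $Z_{y}$-finite unit vectors of $\Sp$, of affine functions of $\eta$. It is
therefore concave, and we can take $\kappa_{0}=\kappa$.
\end{proof}

Assume that $\kappa$ is positive on $X$. We use the potential $\phi_{V}$ for $(X,\kappa+\kappa_{V})$
and the potential $0$ for $(X\times V,\kappa)$, and we put
\[
P_{N}=C_{\kappa+\kappa_{V}}(X)/J_{N},\qquad R_{N}=C_{\kappa}(X\times V)/J_{N}.
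\]

\begin{proposition}\label{truncated}
There are isomorphisms $\Theta_{N}\colon K_{*}(P_{N})\to K_{*}(R_{N})$. They are compatible with the
quotient maps as $N$ decreases, with $q$, and with proper $G$-maps in $X$.
\end{proposition}
\begin{proof}[\bf Proof: ]
Let $\Hb'$ and $\Hb$ be the ample representations of levels $-\kappa-\kappa_{V}$ and $-\kappa$. Then
$\Hb'\otimes \Sp$ has level $-\kappa$. Let $\E$ be the space of continuous $\G$-equivariant maps
\[
\Y(X\times V)\to \Kb(\Hb,\Hb'\otimes \Sp)
\]
whose norm vanishes at infinity on $\Lambda(X\times V)$. This is a graded Hilbert module over
$C_{\kappa}(X\times V)$. Since $\Hb$ is ample, its compact endomorphisms are the maps of the same
kind with values in $\Kb(\Hb'\otimes \Sp)$. Let $\E_{N}$ be the induced module over $R_{N}$. An
equivariant family of operators on $\Hb'\otimes\Sp$ acts by zero on $\E_{N}$ if at each point it
vanishes on the subspace where $E_{A}\le N$.

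At a point $(A,x,v)$, let $f\in C_{\kappa+\kappa_{V}}(X)$ act by $f(A,x)\otimes 1$, and define
\[
F=1\otimes \frac{\mathrm{cl}(v)}{\sqrt{1+\|v\|^{2}}}.
\]
This operator is odd and self-adjoint, and it commutes with $f$. If $f\in J_{N}$, then $f(A,x)$ is
supported where $E_{A}>N-\phi_{V}(A)$, so $f(A,x)\otimes 1$ is supported where the total energy
exceeds $N$. Thus $P_{N}$ acts on $\E_{N}$.

We check that $f(1-F^{2})$ is compact on $\E_{N}$. The elements $f$ that are supported where
$E_{A}\ge -a$, for some constant $a$, are dense. For such an $f$ choose $\beta$ as in Lemma
\ref{vacuum} with $\beta=1$ on $(-\infty,N+a]$. On $\E_{N}$ we then have
\[
f(1-F^{2})=\frac{f(A,x)\otimes \beta(E_{A})}{1+\|v\|^{2}},
\]
and the right hand side is compact. Hence $(\E_{N},F)$ is a Kasparov $(P_{N},R_{N})$-module. Let
$\Theta_{N}$ be the induced map. The module is compatible with quotients, with the automorphisms $q$
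and with pullbacks, so $\Theta_{N}$ has the stated compatibilities.

The module is linear over $C_{0}(\Lambda X/G)$, and invariant polynomials give a continuous injection
of $\Lambda X/G$ into a Euclidean space. By Lemma \ref{fiberwise} it is enough to prove that
$\Theta_{N}$ is an isomorphism over the orbit of a point $y=(A,x)$. There the odd K--group of $P_{N}$
vanishes, and the even one is the free abelian group $\Gamma$ on the irreducible representations
$\chi$ of $Z_{y}$ of level $-\kappa-\kappa_{V}$ on which $E_{A}\le N-\phi_{V}(A)$. The central
one-parameter group generated by $\partial+A$ acts trivially on $V^{g}$. So
$C_{0}(V^{g},\Kb(\Hb))^{Z_{y}}$ is a direct sum indexed by the eigenvalues of $E_{A}$, and the fiber of
$R_{N}$ is the sum of the terms with eigenvalue at most $N$.

The module $\Sp^{0}_{A}$ is a $\Spin^{c}$ structure on $V^{g}$, equivariant for the level $\kappa_{V}$
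extension of $Z_{y}$. Apply the equivariant Thom isomorphism \cite{Atiyah} to the fiber product of
the two central extensions of $Z_{y}$ involved, and take the summand on which both central circles
act by scalars. Since $E_{A}=\phi_{V}(A)$ on $\Sp_{A}^{0}$, we find that the product with
$(\Sp^{0}_{A},\mathrm{cl})$ is an isomorphism from $\Gamma$ to the K--theory of the fiber of $R_{N}$.
By (\ref{Fock}), $\Theta_{N}$ is this isomorphism preceded by the endomorphism
\[
\chi\mapsto \sum_{j\ge 0}(-1)^{j}\,\chi\otimes \textstyle\bigwedge^{j}L_{A}
\]
of $\Gamma$, in which constituents with $E_{A}>N-\phi_{V}(A)$ are discarded. The eigenvalues on
$L_{A}$ are positive and tend to infinity with finite multiplicities. So the sum is finite, and the
endomorphism is the identity plus a locally nilpotent map. It is therefore invertible.
\end{proof}

The following theorem contains Theorem A.

\begin{theorem}\label{Thom}
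Let $\kappa$ be positive on the $G$-space $X$ and let $V$ be a real representation of $G$. There is
an isomorphism, natural for proper $G$-maps,
\[
{}^{\kappa+\kappa_{V}}K^{p}_{G}(\Lambda X)\cong
{}^{\kappa}K^{p+\dim V}_{G}\bigl(\Lambda(X\times V)\bigr).
\]
\end{theorem}
\begin{proof}[\bf Proof: ]
Since $\Lambda(X\times V\times \R)=\Lambda(X\times V)\times \R$, we may assume that $\dim V$ is even.
By Theorem \ref{grading}(a) and Lemma \ref{discrete}, for small $\epsilon>0$ we have
\begin{align*}
K^{*}_{h}(X;\kappa+\kappa_{V},\phi_{V})&\cong \ker\bigl(K_{*}(P_{h})\to K_{*}(P_{h-\epsilon})\bigr),\\
K^{*}_{h}(X\times V;\kappa,0)&\cong \ker\bigl(K_{*}(R_{h})\to K_{*}(R_{h-\epsilon})\bigr).
\end{align*}
Proposition \ref{truncated} identifies the two kernels naturally. Now sum over $0\le h<1$ and apply
Theorem \ref{grading}(b) on both sides.
\end{proof}

Next let $X$ be a finite $G$-CW complex and let $W\to X$ be a $G$-equivariant spin vector bundle of
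rank $m$. After adding a trivial bundle we may assume that $m\ge 5$. The spin frame bundle $P$ is a
$G'$-space for the simply connected group $G'=G\times \Spin(m)$. The subgroup $\Spin(m)$ acts freely
on the $G'$-inertia spaces of $P$ and $P\times \R^{m}$, with quotients $\Lambda X$ and $\Lambda W$. The
twisting given by $\kappa_{\R^{m}}$, which is the basic level of $\Spin(m)$, thus descends to a
twisting $\sigma(W)\in H^{3}_{G}(\Lambda X;\Z)$. Up to the sign convention of \S 2, it is the
transgression of $\frac{1}{2}p_{1}(W)$.

\begin{corollary}\label{bundles}
If $\kappa$ is positive on $X$, then
${}^{\kappa+\sigma(W)}K^{p}_{G}(\Lambda X)\cong {}^{\kappa}K^{p+m}_{G}(\Lambda W)$.
\end{corollary}
\begin{proof}[\bf Proof: ]
The isotropy groups of $P$ project injectively to $G$, so the level $(\kappa,0)$ of $G'$ is positive
on $P$. Apply Theorem \ref{Thom} to $P$ and $V=\R^{m}$, and divide by the free action of $\Spin(m)$.
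\end{proof}

\begin{remark}
Any compact Lie group $H$ is a closed subgroup of some $G=SU(l)$. Applying the corollary to spaces
of the form $G\times_{H}Y$ gives a Thom isomorphism for $H$-equivariant spin bundles, at all positive
levels restricted from $G$.
\end{remark}

\section{The twisted equivariant K-theory of inertia spheres}

From now on $G$ is simple of rank $r$, $T$ is a maximal torus and $n\ge 1$. We identify $\Lie T$
with its dual by the basic inner product.

\subsection{The case of a point}\label{point}
Let $X=\{*\}$. The regular elements of $G$ are represented by the constant connections $\xi$ in the
open alcove $\Delta^{\circ}$, whose stabilizer is $\Sph^{1}\times T$. The corresponding ideal of
$C_{n}(X)$ is Morita equivalent to a sum of copies of $C_{0}(\Delta^{\circ})$, one for each character
$(m,\lambda)$. On this copy
\[
\en=m+\lambda(\xi)-\tfrac{n}{2}|\xi|^{2},\qquad \hgt=m+\frac{|\lambda|^{2}}{2n}.
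\]
Each copy gives a class in degree $r$, which can be supported over any small ball in
$\Delta^{\circ}$. By the calculation in \cite[\S 4]{FHT1}, the classes with $m=0$ and
$\lambda\in n\Delta^{\circ}$ map to a basis of ${}^{n}K^{r}_{G}(G)\cong\Ver_{n-h^{\vee}}(G)$. Choosing
the ball around $\lambda/n$ shows that such a class lies in $K^{r}_{h}$ for $h=|\lambda|^{2}/2n$.

These weights are $\lambda=\mu+\varrho$, where $\varrho$ is the half sum of the positive roots and
$\mu$ is a dominant weight of level $n-h^{\vee}$. So, up to the constant $|\varrho|^{2}/2n$, the grading
of Theorem C is the grading by the conformal weight $(|\mu+\varrho|^{2}-|\varrho|^{2})/2n$.

\subsection{Representation spheres}
The point at infinity is an equivariant retract of $\Sph^{V}$. Hence
\[
{}^{n}K^{*}_{G}(\Lambda \Sph^{V})\cong {}^{n}K^{*}_{G}(G)\oplus {}^{n}K^{*}_{G}(\Lambda V)
\cong {}^{n}K^{*}_{G}(G)\oplus {}^{n+d_{V}}K^{*-\dim V}_{G}(G)
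\]
by Theorem \ref{Thom}. Applying the theorem of Freed, Hopkins and Teleman to both summands proves
Theorem B.

\begin{example}
For $V=\g$ we have $d_{V}=h^{\vee}$ and $\dim V\equiv r$ modulo $2$. So the second summand is
$\Ver_{n}(G)$, in even degree. Its rank is the number of weights in $n\Delta$. This agrees with the
rational computation in \cite[\S 5.2]{ACG}, where this summand appears as the Weyl invariants in the
rational group ring of the weight lattice modulo $n$ times the coroot lattice.
\end{example}

\subsection{Unit spheres}
Let $S(V)$ be the unit sphere of $V$. When $V^{T}=0$, none of its isotropy groups has maximal rank.

\begin{corollary}\label{unit}
If $V^{T}=0$, then ${}^{n}K^{r}_{G}(\Lambda S(V))=0$ and there is an exact sequence
\[
0\to {}^{n}K^{r-1}_{G}(\Lambda S(V))\to \Ver_{n+d_{V}-h^{\vee}}(G)\to \Ver_{n-h^{\vee}}(G)\to 0 .
\]
\end{corollary}
\begin{proof}[\bf Proof: ]
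The dimension of $V$ is even, and the complement of $G=\Lambda\{0\}$ in $\Lambda V$ is
$\Lambda S(V)\times \R$. By the long exact sequence and Theorem \ref{Thom}, it suffices to show that
the restriction ${}^{n}K^{r}_{G}(\Lambda V)\to {}^{n}K^{r}_{G}(G)$ is onto. Since $V^{T}=0$, there is a
ball in $\Delta^{\circ}$ on which $V^{\exp\xi}=0$. Over the corresponding open subset of $G$ the map
$\Lambda V\to G$ is a homeomorphism. By \S\ref{point} every class in ${}^{n}K^{r}_{G}(G)$ comes from a
class with compact support in this subset, and so it extends to $\Lambda V$.
\end{proof}

\begin{example}
Let $G=SU(2)$ and let $V$ be the space of complex binary forms of degree $2j+1$, regarded as a real
representation. Then $S(V)/G$ is an orbifold of dimension $4j$. For every $n\ge 1$ the twisted
K--theory of its inertia orbifold vanishes in odd degree, and in even degree it is free abelian of
rank
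\[
d_{V}=1^{2}+3^{2}+\cdots+(2j+1)^{2}.
\]
\end{example}

\begin{remark}\label{sharp}
Take $j=0$ in this example, so that $S(V)$ is a free orbit and $d_{V}=1$. For $n=1$ we have
${}^{1}K^{*}_{G}(G)=0$. Hence ${}^{1}K^{1}_{G}(\Lambda V)\cong K^{0}_{G}(S(V))=\Z$, and the standard
representation acts on it by $2$. The standard representation acts by $0$ on
${}^{2}K^{1}_{G}(G)=\Ver_{0}(G)$. So no isomorphism between these groups is $R(G)$-linear. For $n=0$
the group $K^{*}_{G}(G)$ has infinite rank, and by the exact sequence so does
$K^{*}_{G}(\Lambda V)$. Thus Theorem A fails for $n=0$.
\end{remark}

\subsection{Stable homotopy invariance}
The inertia construction respects $G$-homotopies, but it does not turn suspension by $V$ into a
suspension. Theorem \ref{Thom} shows that its twisted K--theory is still a stable invariant at large
levels.

\begin{corollary}
Let $X_{1}$ and $X_{2}$ be pointed finite $G$-CW complexes such that $\Sph^{V}\wedge X_{1}$ and
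$\Sph^{V}\wedge X_{2}$ are pointed $G$-homotopy equivalent. Then
${}^{n}K^{*}_{G}(\Lambda X_{1})\cong {}^{n}K^{*}_{G}(\Lambda X_{2})$ for all $n>d_{V}$.
\end{corollary}
\begin{proof}[\bf Proof: ]
The base point splits off ${}^{n}K^{*}_{G}(G)$, with complement
${}^{n}K^{*}_{G}(\Lambda(X_{i}\setminus\{*\}))$. By Theorem \ref{Thom} this complement is, up to a
shift by $\dim V$, the twisted K--theory at level $n-d_{V}$ of the pair
$(\Lambda(\Sph^{V}\wedge X_{i}),\Lambda\{*\})$. The two pairs are $G$-homotopy equivalent over $G$.
\end{proof}

\section{Appendix: Two lemmas on $C^{*}$-algebras}

Here we prove the two general facts that were used above. Both are standard in nature.

\begin{lemma}\label{rich}
Let $D$ be a $C^{*}$-subalgebra of a separable liminal $C^{*}$-algebra $D''$. Suppose that every
irreducible representation of $D''$ restricts on $D$ to the sum of a nonzero irreducible
representation and a zero representation, and that inequivalent representations have inequivalent
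irreducible parts. Then $K_{*}(D)\cong K_{*}(D'')$.
\end{lemma}
\begin{proof}[\bf Proof: ]
Let $H$ be the closed span of $DD''D$, the hereditary subalgebra generated by $D$. It is full, since
no irreducible representation vanishes on $D$. By \cite{Brown}, $H$ and $D''$ are stably isomorphic.
The irreducible representations of $H$ are the restrictions of the irreducible representations
$\pi$ of $D''$ to the essential subspace of $\pi(H)$, which is also that of $\pi(D)$. By hypothesis
they remain irreducible and pairwise inequivalent on $D$. A subalgebra of a liminal algebra with
this property is the whole algebra \cite[\S 11.1]{Dixmier}, so $D=H$.
\end{proof}

\begin{lemma}\label{fiberwise}
Let $Q$ be a locally compact space with a continuous injection into a Euclidean space, and let $P$
and $R$ be separable $C_{0}(Q)$-algebras. Suppose that a $C_{0}(Q)$-linear Kasparov $(P,R)$-module
induces an isomorphism on the K--theory of every fiber. Then it induces an isomorphism
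$K_{*}(P)\to K_{*}(R)$.
\end{lemma}
\begin{proof}[\bf Proof: ]
Choose a continuous injection of $Q$ into a cube $[0,1]^{m}$, and regard $P$ and $R$ as algebras over
the cube. Their fibers are the original fibers or zero. Projecting to one coordinate and using
induction on $m$, we may assume that $m=1$.

For a subdivision $0=t_{0}<\cdots<t_{l}=1$ there is a Mayer--Vietoris sequence
\[
\cdots\to K_{*}(P)\to \bigoplus_{i=1}^{l}K_{*}(P|_{[t_{i-1},t_{i}]})\to
\bigoplus_{i=1}^{l-1}K_{*}(P|_{t_{i}})\to\cdots,
\]
and the Kasparov module maps it to the sequence for $R$. Pass to the direct limit over the dyadic
subdivisions. The map on the third terms is an isomorphism by hypothesis. The K--theory of a fiber
is the direct limit of the K--theories over the closed intervals around the point. So a class for
$R$ over an interval lies in the image near each point, and a class for $P$ in the kernel vanishes
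near each point. By compactness the same holds on every piece of a fine enough subdivision. Thus
the map on the middle terms is an isomorphism in the limit, and the five lemma completes the proof.
\end{proof}

\end{document}
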